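\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\def\A{{\cal{A}}}
\def\B{{\cal{B}}}
\def\C{{\mathbb{C}}}
\def\ka{{\kappa}}
\def\la{{\langle}}
\def\ra{{\rangle}}

\title{Woronowicz symmetrizer and coinvariant algebra of
complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Kirillov and Maeno embedded the coinvariant algebra of a complex reflection
group in a Nichols-Woronowicz algebra. We derive their theorem from one
elementary identity for the Woronowicz symmetrizer, without braided
differential calculus or the structure theory of the coinvariant algebra.
The proof also covers non-generic parameters.
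\end{abstract}

\section*{Introduction}
A {\it pseudo-reflection} of a complex vector space $V$ of finite dimension is
an automorphism of finite order whose fixed vectors form a hyperplane, and a
{\it complex reflection group} is a finite group $G\subset GL(V)$ generated by
such automorphisms. Its {\it coinvariant algebra} is $P_G=S(V)/I_G,$ where the
ideal $I_G$ of the symmetric algebra is generated by the homogeneous
invariants of positive degree. For a Weyl group, $P_G$ is the cohomology ring
of the flag variety.

S. Fomin and A. N. Kirillov \cite{FK} found a copy of the coinvariant algebra
of the symmetric group inside a noncommutative quadratic algebra. S. Majid
\cite{Ma2} related their construction to Nichols-Woronowicz algebras, and
Yu. Bazlov \cite{Ba} carried it out in that setting for all finite Coxeter
groups. For a complex reflection group, Kirillov and T. Maeno introduced a
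Yetter-Drinfeld module $M_G$ and a linear map $\mu:V\to M_G$ depending on
constants $\ka,$ modeled on the Dunkl operators of \cite{DO}. Their main result
concerns the Nichols-Woronowicz algebra $\B(M_G).$

\begin{Thm} {\rm (Kirillov-Maeno \cite[Theorem 4.1]{KM})}
The map $\mu$ extends to an algebra homomorphism
$\tilde{\mu}:S(V)\to\B(M_G).$ If $\ka$ is generic, then $\tilde{\mu}$ induces
an isomorphism $P_G\cong{\rm Im}(\tilde{\mu}).$
\end{Thm}

We know of two earlier proofs. The one in \cite{KM} follows the plan of
\cite{Ba} and has three stages. A computation in degree two shows that the
elements $\mu(\xi)$ commute. The braided derivations of $\B(M_G),$ with the
theorem that only constants are killed by all of them, give
$I_G\subset{\rm Ker}(\tilde{\mu}).$ The reverse inclusion rests on Chevalley's
theorem that $P_G$ is the regular representation, on an explicit generator $Q$
of the top degree of $P_G,$ and on the lemma from \cite{RS} that every graded
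ideal larger than $I_G$ contains $Q.$ The second proof is due to Bazlov and
A. Berenstein \cite[Section 7]{BB}. They develop a theory of braided doubles,
prove that the restricted rational Cherednik algebra is a minimal double, and
embed it in a braided Heisenberg double. Theorem 1 is obtained by restricting
this embedding to one factor of the triangular decomposition.

The present paper deduces Theorem 1 from the identity
\[ \sigma_n(\mu(\xi_1)\otimes\cdots\otimes\mu(\xi_n))=
\sum_{s_1,\ldots,s_n}\partial_{s_1}\cdots\partial_{s_n}(\xi_1\cdots\xi_n)\,
[s_1]\otimes\cdots\otimes[s_n]. \]
Here $\sigma_n$ is the Woronowicz symmetrizer, whose kernel is the space of
relations of degree $n$ in $\B(M_G),$ the symbols $[s]$ form the basis of $M_G$
indexed by the pseudo-reflections, and $\partial_s$ is a scalar multiple of the
divided difference operator of $s.$ The right-hand side depends only on the
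commutative product $\xi_1\cdots\xi_n,$ so the $\mu(\xi)$ commute. As a linear
function of that product it has kernel exactly the part of degree $n$ of
$I_G,$ by averaging over $G.$ Thus all three stages are settled together. We
use nothing about $\B(M_G)$ or $P_G$ beyond their definitions. In particular we
need no coproduct, duality or double, and not even the fact that $P_G$ has
finite dimension. For arbitrary $\ka,$ the same argument identifies
${\rm Im}(\tilde{\mu})$ with the coinvariant algebra of a reflection subgroup
$G_{\ka}$ (for Coxeter groups, compare \cite[Section 5]{Ba}).

The ingredients have the following sources. The identity is an iterated form
of the correspondence between braided derivations and divided differences in
\cite{Ma2}, \cite{Ba} and \cite[Proposition 4.3]{KM}, and it is related to the
quasibraided factorials of \cite{BB}. Lemma 2.1 is the standard factorization
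of the symmetrizer, see \cite{Ma1}. Lemma 1.1 is known from the theory of
generalized invariants of M. Demazure \cite{De} and V. G. Kac \cite{Ka}, and
its averaging argument goes back to C. Chevalley \cite{Ch}. Our contribution is
the shortcut: the identity can be proved on tensors, before $\tilde{\mu}$ is
known to exist, and these two lemmas are then all that is required.

Sections 1 and 2 give the definitions and prove the two lemmas. The identity
and the main result, Theorem 3.1, are proved in Section 3. Section 4 is an
example.

\section{Coinvariant algebra and divided differences}
Choose a $G$-invariant hermitian inner product $\la\;,\;\ra$ on $V,$ linear in
the first variable, and write $\A$ for the set of reflection hyperplanes. For
$H\in\A,$ choose a normal vector $v_H\neq0.$ The pointwise stabilizer of $H$ is
cyclic of some order $e_H;$ let $g_H$ be its generator with determinant
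$\zeta_H=\exp(2\pi\sqrt{-1}/e_H).$ Each element $s$ of the set $R$ of
pseudo-reflections in $G$ equals $g_H^k$ for a unique pair $(H,k)$ with
$1\leq k\leq e_H-1.$

\begin{dfn}
The divided difference operator of $s=g_H^k$ is given by
\[ \Delta_s(f)=\frac{f-s(f)}{v_H},\qquad f\in S(V). \]
\end{dfn}
On a vector $\xi\in V$ its value is the scalar
\begin{equation}\label{linear}
\Delta_s(\xi)=(1-\zeta_H^k)\frac{\la\xi,v_H\ra}{\|v_H\|^2}.
\end{equation}
On a product of vectors, a telescoping sum gives the Leibniz rule
\begin{equation}\label{leibniz}
\Delta_s(\xi_1\cdots\xi_n)=\sum_{i=1}^n\Delta_s(\xi_i)\,
\xi_1\cdots\xi_{i-1}\,s(\xi_{i+1})\cdots s(\xi_n).
\end{equation}
In particular $\Delta_s$ maps $S^n(V)$ to $S^{n-1}(V).$

For any subgroup $N\subset G,$ let $I_N\subset S(V)$ be the ideal generated by
the homogeneous $N$-invariants of positive degree, and put $P_N=S(V)/I_N.$ This
ideal is graded and $N$-stable.

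\begin{lem}
Let $N$ be generated by a subset $R'\subset R.$ A polynomial $f\in S^n(V)$
lies in $I_N$ if and only if $\Delta_{s_1}\cdots\Delta_{s_n}(f)=0$ for all
$s_1,\ldots,s_n\in R'.$
\end{lem}
{\it Proof.} For $n=0$ both conditions say that $f=0.$ By induction, it is
enough to show for $n>0$ that
\[ f\in I_N\iff\Delta_s(f)\in I_N\ \textrm{ for all }s\in R'. \]
If $f=\sum_jp_jf_j$ with homogeneous $N$-invariants $f_j$ of positive degree,
then $\Delta_s(f)=\sum_j\Delta_s(p_j)f_j\in I_N.$ Conversely, if
$\Delta_s(f)\in I_N$ for all $s\in R',$ then $s(f)\equiv f$ modulo $I_N$ for
all $s\in R',$ so $N$ fixes the class of $f$ in $P_N.$ Hence $f$ is congruent
to $|N|^{-1}\sum_{g\in N}g(f).$ This average is an invariant in $S^n(V),$ and
so belongs to $I_N.$ \hfill$\square$

\section{Nichols-Woronowicz algebra and its symmetrizer}
For $g\in G$ and $H\in\A,$ define $\lambda(g,H)\in\C^{\times}$ by
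$g(v_H)=\lambda(g,H)v_{gH}.$

\begin{dfn} {\rm (\cite{KM})}
The Yetter-Drinfeld module $M_G$ has one basis vector $[s]=[H;k],$ of
$G$-degree $s,$ for each $s=g_H^k\in R.$ Its $G$-action and its braiding are
\[ g([H;k])=\overline{\lambda(g,H)}^{\,-1}[gH;k],\qquad
\Psi([s]\otimes m)=s(m)\otimes[s]. \]
\end{dfn}
Let $\Psi_i$ act as $\Psi$ on the factors $i$ and $i+1$ of $M_G^{\otimes n},$
and put $\tau_i=(i,i+1)\in S_n.$ As the $\Psi_i$ obey the braid relations, one
may set $\Psi_w=\Psi_{i_1}\cdots\Psi_{i_l}$ for any reduced word
$w=\tau_{i_1}\cdots\tau_{i_l}.$

\begin{dfn} {\rm (\cite{Wo}, see also \cite{Ba})}
The Woronowicz symmetrizer is $\sigma_n=\sum_{w\in S_n}\Psi_w,$ with
$\sigma_0={\rm id}_{\C}.$ The Nichols-Woronowicz algebra $\B(M_G)$ is the
quotient of the tensor algebra $T(M_G)$ by the ideal
$\bigoplus_n{\rm Ker}(\sigma_n).$
\end{dfn}

The symmetrizer satisfies a recursion of the same shape as (\ref{leibniz}).
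Write $(m)_s$ for the coefficient of $[s]$ in $m\in M_G.$

\begin{lem}
For $n\geq1$ and $m_1,\ldots,m_n\in M_G,$ the tensor
$\sigma_n(m_1\otimes\cdots\otimes m_n)$ equals
\[ \sum_{s\in R}\sum_{i=1}^n(m_i)_s\,
\sigma_{n-1}\bigl(m_1\otimes\cdots\otimes m_{i-1}\otimes
s(m_{i+1})\otimes\cdots\otimes s(m_n)\bigr)\otimes[s]. \]
\end{lem}
{\it Proof.} A permutation $w$ with $w(i)=n$ is uniquely of the form
$u\,\tau_{n-1}\cdots\tau_i$ with $u\in S_{n-1},$ and it has $n-i$ more
inversions than $u.$ Therefore
\[ \sigma_n=(\sigma_{n-1}\otimes{\rm id})\sum_{i=1}^n\Psi_{n-1}\cdots\Psi_i, \]
the term $i=n$ being the identity. Expand $m_i=\sum_s(m_i)_s[s].$ The operator
$\Psi_{n-1}\cdots\Psi_i$ carries $[s]$ from place $i$ to the last place and
applies $s$ to each factor that it passes. \hfill$\square$

\section{Embedding of coinvariant algebra}
\begin{dfn} {\rm (\cite{KM})}
Let $\ka=(\ka_{H,j})_{H\in\A,\,1\leq j\leq e_H-1}$ be complex numbers with
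$\ka_{gH,j}=\ka_{H,j}$ for all $g\in G.$ The map $\mu:V\to M_G$ is given by
\[ \mu(\xi)=\sum_{H\in\A}\sum_{k=1}^{e_H-1}a_{H,k}\la\xi,v_H\ra[H;k],
\qquad a_{H,k}=-\sum_{j=1}^{e_H-1}\ka_{H,j}\zeta_H^{-jk}. \]
One calls $\ka$ generic if no $a_{H,k}$ vanishes.
\end{dfn}
This is exactly the genericity of \cite{KM}, where it is expressed through the
constants $C_{H,k}=a_{H,k}\|v_H\|^2/(1-\zeta_H^{-k}).$ For arbitrary $\ka,$ let
$G_{\ka}$ be the subgroup generated by
$R_{\ka}=\{g_H^k\in R\mid a_{H,k}\neq0\}.$

For $s=g_H^k$ put $\partial_s=a_{H,k}\|v_H\|^2(1-\zeta_H^k)^{-1}\Delta_s.$ Then
\begin{equation}\label{mu}
(\mu(\xi))_s=\partial_s(\xi),\qquad g(\mu(\xi))=\mu(g\xi)\quad(g\in G).
\end{equation}
The first equality is (\ref{linear}). The second follows from
$a_{gH,k}=a_{H,k}$ and
\[ g\bigl(\la\xi,v_H\ra[H;k]\bigr)
=\la g\xi,gv_H\ra\,\overline{\lambda(g,H)}^{\,-1}[gH;k]
=\la g\xi,v_{gH}\ra[gH;k]. \]
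Define a linear map $\Phi_n:S^n(V)\to M_G^{\otimes n}$ by
\[ \Phi_n(f)=\sum_{s_1,\ldots,s_n\in R}
\partial_{s_1}\cdots\partial_{s_n}(f)\,[s_1]\otimes\cdots\otimes[s_n]. \]
The coefficients are scalars, since each $\partial_s$ lowers the degree by one.

\begin{prop}
For all $\xi_1,\ldots,\xi_n\in V,$
\[ \sigma_n(\mu(\xi_1)\otimes\cdots\otimes\mu(\xi_n))
=\Phi_n(\xi_1\cdots\xi_n). \]
\end{prop}
{\it Proof.} For $n=0$ both sides are $1.$ For $n>0,$ apply Lemma 2.1 to
$m_i=\mu(\xi_i).$ By (\ref{mu}) and the induction hypothesis, the left-hand
side becomes
\[ \sum_{s\in R}\sum_{i=1}^n\partial_s(\xi_i)\,
\Phi_{n-1}\bigl(\xi_1\cdots\xi_{i-1}\,s(\xi_{i+1})\cdots s(\xi_n)\bigr)
\otimes[s]. \]
By (\ref{leibniz}) this is
$\sum_s\Phi_{n-1}(\partial_s(\xi_1\cdots\xi_n))\otimes[s]
=\Phi_n(\xi_1\cdots\xi_n).$ \hfill$\square$

\begin{thm}
For every $\ka,$ the map $\mu$ extends to a homomorphism of graded algebras
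$\tilde{\mu}:S(V)\to\B(M_G)$ with kernel $I_{G_{\ka}}.$ In particular
\[ {\rm Im}(\tilde{\mu})\cong P_G \]
whenever $R_{\ka}$ generates $G,$ and hence for every generic $\ka.$
\end{thm}
{\it Proof.} By Proposition 3.1, $\sigma_2$ sends
$\mu(\xi)\otimes\mu(\eta)-\mu(\eta)\otimes\mu(\xi)$ to
$\Phi_2(\xi\eta-\eta\xi)=0.$ So the elements $\mu(\xi)$ commute in $\B(M_G),$
and $\tilde{\mu}$ exists. For $f\in S^n(V),$ the same proposition shows that
$\tilde{\mu}(f)=0$ if and only if $\Phi_n(f)=0.$ The operator $\partial_s$ is
a nonzero multiple of $\Delta_s$ for $s\in R_{\ka},$ and is zero otherwise.
Thus $\Phi_n(f)=0$ means that $\Delta_{s_1}\cdots\Delta_{s_n}(f)=0$ for all
$s_1,\ldots,s_n\in R_{\ka}.$ By Lemma 1.1, this is equivalent to
$f\in I_{G_{\ka}}.$ \hfill$\square$

\section{Example of type $G(e,1,r)$}
Let $e,r\geq2,$ $\zeta=\exp(2\pi\sqrt{-1}/e),$ and let $G=G(e,1,r)$ act on
$\C^r,$ with standard basis $\epsilon_1,\ldots,\epsilon_r$ and coordinates
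$x_1,\ldots,x_r.$ There are two orbits of reflection hyperplanes. The
hyperplanes $x_i=\zeta^bx_j$ carry one constant $\ka_0,$ and $a_{H,1}=\ka_0.$
The hyperplanes $x_i=0$ carry constants $\ka_1,\ldots,\ka_{e-1},$ and
$a_{H,k}$ equals $a_k:=-\sum_{j=1}^{e-1}\ka_j\zeta^{-jk}.$

Suppose that $\ka_0\neq0,$ and let $p$ be the greatest common divisor of $e$
and all $k$ with $a_k\neq0.$ The reflections of the first orbit generate
$G(e,e,r),$ so $G_{\ka}=G(e,p,r).$ By Theorem 3.1 and the list of basic
invariants of this group \cite{ST}, the ideal of relations among the commuting
elements $\theta_i=\mu(\epsilon_i)$ is generated by
\[ E_j(\theta_1^e,\ldots,\theta_r^e)\quad(1\leq j\leq r-1),\qquad
(\theta_1\cdots\theta_r)^{e/p}, \]
where the $E_j$ are the elementary symmetric polynomials.

\begin{rem}
{\rm The constants chosen in \cite[Theorem 5.1]{KM} are $\ka_0=1$ and
$\ka_j=1-\zeta^{-j}$ for $1\leq j\leq e-1.$ They give $a_{e-1}=e$ and $a_k=0$
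for $k<e-1,$ so they are not generic when $e\geq3.$ However $p=1,$ and
Theorem 3.1 supplies the isomorphism ${\rm Im}(\tilde{\mu})\cong P_G$ for
them as well.}
\end{rem}

\end{document}
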